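\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbb I}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reg}{\mathrm{Reg}}

\title{Learning to Stop in Random Order:\\ The Sample Complexity of Prophet Secretary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the prophet secretary problem, independent random values arrive in uniformly random order, and a gambler who can keep only one of them competes with the expected maximum.
Let $C$ be the best ratio that she can guarantee when she knows the distributions.
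Cristi and Ziliotto (STOC 2024) showed that $O(1/\eps^5)$ samples from each distribution suffice to guarantee $C-\eps$, which left open the true dependence on $\eps$.
We determine it up to logarithmic factors: $\tilde\Theta(1/\eps)$ samples per distribution are necessary and sufficient.
Neither proof needs to determine the value of $C$.
Our algorithm computes a monotone family of stopping rules on the empirical product distribution and selects one by an argument that permutes the samples.
Both bounds rest on a rigidity property of nearly worst-case instances, proved by perturbing their distributions.
\end{abstract}

\section{Introduction}

Prophet inequalities measure the cost of deciding online, and they underlie the analysis of posted-price mechanisms.
A gambler sees independent nonnegative values one at a time and must accept or discard each immediately.
She may accept only one, and is compared with a prophet who takes the maximum.
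When the order is adversarial, the optimal ratio is $1/2$ \cite{KS78}.
When the order is uniformly random, the problem is called \emph{prophet secretary} \cite{EHLM17}, and its optimal ratio $C$ lies between $0.688$ and $0.7235$ \cite{CHLT25, GMS23}.

These guarantees assume that the gambler knows every distribution, whereas a seller usually has only a few past observations of each buyer.
For adversarial order this costs nothing, because one sample per distribution already gives $1/2$ \cite{RWW20}.
For identically distributed values, $O(1/\eps)$ samples per variable come within $\eps$ of the optimal ratio \cite{CCES24}.
Both results start from an explicit optimal algorithm or an explicit worst case, and we have neither for prophet secretary.
Cristi and Ziliotto \cite{CZ24} nevertheless proved that $O(1/\eps^5)$ samples per distribution guarantee $C-\eps$, regardless of the number of variables.
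To our knowledge this is the best previous upper bound, and no lower bound growing with $1/\eps$ was known.

This work answers the remaining question: \emph{How many samples from each distribution does the gambler need to guarantee the ratio $C-\eps$?}

\paragraph{Overview of Our Contributions.}
Let $C_k$ be the best ratio that can be guaranteed with $k$ samples per distribution.
We prove that there is an absolute constant $c$ such that, for all large $k$,
\[
\frac{1}{k\log^{c}k} \;\le\; C-C_k \;\le\; \frac{\log^{c}k}{k}.
\]
The sample complexity is therefore $\tilde\Theta(1/\eps)$.
The upper bound (Theorem~\ref{thm:upper}) holds for any number of variables and any distributions with finite means.
The lower bound (Theorem~\ref{thm:lower}) holds for all algorithms, including those that use the numerical values of the samples.
In particular, no finite number of samples attains $C$, in contrast with adversarial order.
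Our results concern samples only: the algorithm has the constant $C$ built in, and its running time is not polynomial.

\paragraph{Overview of Our Techniques.}
We start from the method that Fu and Lin \cite{FL25} use to learn equilibria of non-truthful auctions.
They solve the known-distribution problem on the \emph{empirical product distribution}, use \emph{monotonicity} to control infinitely many strategies at once, and use the \emph{symmetry of the samples under permutations} to return to the true distribution.
Their bound of $\tilde O(n/\eps^2)$ cannot be applied directly.
We need a bound free of $n$, and we need error $1/k$ although $k$ samples estimate a probability only to within $1/\sqrt k$.

A further obstacle is that much of the prophet's value may come from events too rare to appear in any sample.
We model such a hidden tail as a reward of $W$ per unit of time for as long as the gambler has not stopped.
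The optimal thresholds are monotone in time, and the reward makes them fall at a definite rate.
Hence they pass each value once and quickly, and an error of $\delta$ in the thresholds costs only about $\delta^2$.
The thresholds are also monotone in $W$.
By permuting the samples we can then choose $W$ so that the expected stopping time is $C$ up to $O(1/k)$, which protects the gambler against every hidden tail.

The chosen weight is random, and its fluctuations could still cost $1/\sqrt k$.
Our main structural result (Theorem~\ref{thm:growth}) rules this out: no instance is close to the worst case for two distant weights.
The same analysis shows that, in a nearly worst-case instance, the stopping time responds to small changes in the distributions.
For the lower bound, we correlate such a change with the weight of the hidden tail.

\subsection{Related Works}

\paragraph{Prophet Secretary with Known Distributions.}
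The first guarantee was $1-1/e$ \cite{EHLM17}, and it was improved in a series of works including \cite{CSZ21, CHLT25}.
Correa, Saona and Ziliotto \cite{CSZ21} proved $C\le\sqrt3-1$ using one deterministic variable and many rare large ones.
Later works showed that this example is not the worst case \cite{BC23, GMS23}, a fact that our proof uses.
Moving the mass above the gambler's value to a rare large value goes back to Hill and Kertz \cite{HK81}.

\paragraph{Prophet Inequalities from Samples.}
The sample model is due to \cite{AKW14}, and the i.i.d.\ case is studied in \cite{CDFS19, RWW20, CCES24}.
The closest work to ours is \cite{CZ24}, which also covers the model where the gambler chooses the order.
The idea of seeking a policy that does not depend on the upper tails is theirs.
They obtain such a policy by a minimax argument and then separate small variables from large ones.
We reduce the tails to one parameter and treat all variables alike.

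\paragraph{Learning on Product Distributions.}
Empirical product distributions are analyzed in \cite{DHP16, GHTZ21, FL25}.
Fu and Lin suggest that their technique may apply to prophet inequalities, but do not study them.
Jin, Kesselheim, Ma and Singla \cite{JKMS24} show that, for a fixed order and bounded values, $O(1/\eps^2)$ samples suffice to match the best online policy up to an additive $\eps$.
We adapt their backward martingale to random order.
Two further tools come from statistics: squaring an estimation error through a margin condition \cite{AT07}, and the exchangeability argument of conformal risk control \cite{ABFLS24}.

\section{Preliminary: Prophet Secretary, Thresholds, and Hidden Tails}

\paragraph{The Problem.}
An \emph{instance} is a tuple $X=(X_1,\dots,X_n)$ of independent nonnegative random variables with $M(X):=\E\max_i X_i<\infty$.
The variables arrive in uniformly random order, and the gambler sees the index and the value of each.
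Let $v(X)$ be her optimal expected reward when she knows the distributions, and let $C=\inf v(X)/M(X)$ over instances with $M(X)>0$.
We use two published facts about $C$, from \cite{KS78} and \cite{BC23} respectively:
\begin{equation}\label{eq:C}
\tfrac12\le C \qquad\text{and}\qquad C\le 0.7254 .
\end{equation}
In particular, $C$ is strictly smaller than $\gamma:=\sqrt3-1$.

A \emph{$k$-sample algorithm} knows $n$ and receives $k$ independent copies of the vector $X$, which we call \emph{rows}.
Let $C_k$ be the supremum, over such algorithms, of the worst-case ratio between expected reward and $M(X)$.
The expectation includes the samples.

\paragraph{Arrival Times and Policies.}
We let variable $i$ arrive at an independent uniform time $t_i\in[0,1]$.
This changes nothing, since the gambler can generate the sorted times herself.
Let $R_i=\{j:t_j>t_i\}$.
A \emph{policy} is a possibly randomized stopping rule, and $i$ is \emph{reached} if the policy has not stopped before $t_i$.
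On a bounded instance $Y$, write $\tau$ for the stopping time and $Y_\tau$ for the accepted value, with $\tau=1$ and $Y_\tau=0$ if nothing is accepted.
For a \emph{weight} $W\ge0$, define
\[
B(P)=\E Y_\tau,\qquad T(P)=\E\tau,\qquad U_W(P)=B(P)+W\,T(P).
\]
Let $V_W=\sup_P U_W(P)$ and $\Reg_W(P)=V_W-U_W(P)$.
We name the instance only when there is more than one.

Let $V_W(t,R)$ be the optimal value of $\E[Y_\tau+W(\tau-t)]$ when only the variables in $R$ remain, with independent uniform times in $[t,1]$.
Thus $V_W=V_W(0,[n])$ and $V_W(t,\emptyset)=W(1-t)$.
If $i$ is the first variable of $R$ to arrive, then
\begin{equation}\label{eq:bellman}
V_W(t,R)=\E\big[\,W(t_i-t)+\max\{Y_i,\;V_W(t_i,R\setminus\{i\})\}\,\big].
\end{equation}

\begin{definition}
A \emph{threshold policy} accepts $i$ if and only if $Y_i>\theta(t_i,R_i)$, where $\theta(t,R)\ge0$ is nondecreasing in $R$.
We write $P_W$ for the policy with $\theta=V_W$.
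\end{definition}

\begin{lemma}\label{lem:dp}
Suppose $\sum_i\Pr[Y_i>0]\le\Lambda$.
\begin{enumerate}
\item[(a)] A policy that accepts only positive values has $T\ge\frac1{1+\Lambda}$.
The function $V_W(t,R)$ is nondecreasing in $R$, and nondecreasing and $1$-Lipschitz in $W$.
For $t<t'$ we have $V_W(t,R)-V_W(t',R)\ge\frac{W(t'-t)}{1+\Lambda}$.
\item[(b)] For every policy $P$,
\[
\Reg_W(P)=\E\sum_{i\text{ reached by }P}|Y_i-V_W(t_i,R_i)|\cdot\one[P\text{ and }P_W\text{ decide differently on }i].
\]
\item[(c)] For $W,\delta>0$, the expected number of $i$ with $Y_i>0$ and $|Y_i-V_W(t_i,R_i)|\le\delta$ is at most $2\delta\Lambda(1+\Lambda)/W$.
Hence a threshold policy with $|\theta-V_W|\le\delta$ everywhere has regret at most $2\delta^2\Lambda(1+\Lambda)/W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (b), compare the decision at each arrival with the maximum in \eqref{eq:bellman} and sum the losses.
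In particular, $P_W$ is optimal.

For (a), if $N$ variables are positive, then the earliest of them arrives at expected time $1/(N+1)$.
Jensen's inequality gives the bound on $T$.
A policy may ignore variables, so $V_W$ is monotone in $R$.
Each $U_W(P)$ is affine in $W$ with slope $T(P)\in[0,1]$, and $T(P_W)\ge1/(1+\Lambda)$.
So $V_W(0,R)$ increases in $W$ at a rate between $1/(1+\Lambda)$ and $1$.
Rescaling time gives $V_W(t,R)=V_{W(1-t)}(0,R)$, and the remaining claims follow.

For (c), condition on $Y_i$ and on all times other than $t_i$.
By (a), the map $t\mapsto V_W(t,\{j\ne i:t_j>t\})$ decreases at rate at least $W/(1+\Lambda)$.
It is therefore within $\delta$ of $Y_i$ for a set of times of measure at most $2\delta(1+\Lambda)/W$.
Multiply by $\Pr[Y_i>0]$ and sum over $i$.
The regret bound follows from (b), because threshold policies reject zeros.
\end{proof}

The next lemma shows that the single number $T(P)$ bounds the chance of reaching every variable.

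\begin{lemma}\label{lem:reach}
Under a threshold policy with $T(P)=T$, variable $i$ is reached with probability
$r_i\ge T+\frac12T^2\Pr[Y_i>\sup\theta]$.
\end{lemma}

\begin{proof}
Let $\tau^i$ be the stopping time of a run in which $i$ stays in the remaining set forever and never arrives.
This run is independent of $(t_i,Y_i)$ and agrees with the real run before $t_i$, so $r_i=\E\tau^i$.
After $t_i$ its thresholds are at least those of the real run, so $\tau\le\tau^i$.
If $Y_i>\sup\theta$, then also $\tau\le t_i$.
Writing $q=\Pr[Y_i>\sup\theta]$, we get
\[
T\le r_i-q\,\E(\tau^i-t_i)^+=r_i-\tfrac q2\,\E(\tau^i)^2\le r_i-\tfrac q2r_i^2 .
\]
Thus $r_i\ge T$, and the claim follows.
\end{proof}

\paragraph{Hidden Tails.}
The weight $W$ represents rare large values.
Let $Y^{N,\rho}$ be the instance $Y$ together with $N$ extra variables, each equal to $W/(N\rho)$ with probability $\rho$ and to $0$ otherwise.
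Consider an algorithm for $Y^{N,\rho}$ that uses $k\ge0$ samples.
Given the samples $S$ of $Y$, let $P_S$ be the policy for $Y$ that simulates this algorithm with all extra variables and their samples set to zero.
If the simulation accepts a zero, then $P_S$ never stops.

\begin{proposition}\label{prop:tail}
Fix a bounded $Y$ and fix $W,N,k$.
As $\rho\to0$, we have $M(Y^{N,\rho})\to M(Y)+W$, and the expected reward of the algorithm is at most
$\E_S\,U_W(P_S)+O(W/\sqrt N)+o(1)$, uniformly over algorithms.
Consequently, the \emph{slack}
\[
G(W):=V_W-C\,(M(Y)+W)
\]
is nonnegative for every bounded instance and every $W\ge0$.
\end{proposition}

\begin{proof}
With probability $N\rho(1-o(1))$ some extra variable is positive, which gives the limit of $M$.
The event that an extra sample is positive, and the event that two extra variables are positive, each contribute $o(1)$ to the reward.
The variables of $Y$ contribute at most $\E Y_\tau+o(1)$, where $\tau$ is the stopping time of $P_S$.
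If $d$ is the only positive extra variable, then it is reached only when $t_d\le\tau$ in the simulation.
So the extra variables contribute at most $W\,\E F_N(\tau)+o(1)$, where $F_N$ is the empirical distribution function of their arrival times.
Finally, $\E\sup_t|F_N(t)-t|=O(1/\sqrt N)$.
For the last claim, take the optimal known-distribution algorithm, let $\rho\to0$, and then let $N\to\infty$.
\end{proof}

\paragraph{Sparse Instances.}
For $\Lambda\ge2$, call $Y$ \emph{$\Lambda$-sparse} if its values lie in $[0,1]$ and $\sum_i\Pr[Y_i>0]\le\Lambda$.
We write $a\lesssim b$ when $a\le\Lambda^{c}\,b$ for an absolute constant $c$.
We will take $\Lambda=2\ln k$, so this notation hides only logarithmic factors.

Sparse instances arise by discarding low values.
Attach an independent uniform label to every value, and order the pairs (value, label) lexicographically.
Given a \emph{cut} $z$, call a variable \emph{active} if its pair exceeds $z$.
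Let $\beta$ be the probability that no variable is active.
The labels allow $\beta$ to take any value in $(0,1)$, and independence gives
\begin{equation}\label{eq:cut}
\textstyle\sum_i\Pr[i\text{ is active}]\le\ln(1/\beta).
\end{equation}
Replacing inactive values by zero changes the maximum with probability at most $\beta$.

\paragraph{Our goal:}
We want to determine the order of $C-C_k$.
We assume throughout that $k$ exceeds a large absolute constant.

\section{Rigidity of Hard Instances}

An instance with large slack can absorb estimation errors.
This section describes the instances whose slack is small.

\subsection{Hard Instances Have Heavy Tails}

\begin{lemma}\label{lem:cap}
Let $X$ be an instance with $v=v(X)>0$ and $\sum_i\Pr[X_i>0]\le\Lambda$.
Put $Z_i=\min\{X_i,v\}$ and $e_i=\E(X_i-v)^+$.
There is a weight $W\in[0,v]$ such that
\[
V_W(Z)=v\qquad\text{and}\qquad W\ge\sum_i e_i\Big(1+\frac{\Pr[X_i>v]}{2(1+\Lambda)}\Big).
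\]
\end{lemma}

\begin{proof}
Since $V_0(Z)\le v\le V_v(Z)$, continuity gives $W\in[0,v]$ with $V_W(Z)=v$.
Run the threshold policy with $\theta=V_W(\cdot,\cdot\,;Z)\le v$ on $X$.
Its decisions are optimal for $(Z,W)$ by Lemma~\ref{lem:dp}(b), so $\E Z_\tau+WT=v$.
It accepts every reached value above $v$, so its reward on $X$ is $\E Z_\tau+\sum_i r_ie_i$.
This reward is at most $v$, and hence $WT\ge\sum_i r_ie_i$.
Now apply Lemma~\ref{lem:reach} and $T\ge1/(1+\Lambda)$.
\end{proof}

\begin{corollary}\label{cor:bounded}
If $Y$ is $\Lambda$-sparse and $M=M(Y)>0$, then $G(0)\ge M^2/(384(1+\Lambda))$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:cap} to $Y$.
Put $\sigma=\sum_ie_i$ and $m=\E\max_i(Y_i-v)^+\le\sigma$, so that $M=M(Z)+m$.
Proposition~\ref{prop:tail} gives $v\ge C(M(Z)+W)$.
Since $\Pr[Y_i>v]\ge e_i$,
\[
G(0)=v-CM\ \ge\ C(W-m)\ \ge\ \frac{C}{1+\Lambda}\Big(\sigma-m+\frac12\sum_ie_i^2\Big).
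\]
The excesses $(Y_i-v)^+$ are independent and lie in $[0,1]$, so
$m\le1-\prod_i(1-e_i)\le1-e^{-\sigma}+\frac12\sum_ie_i^2$.
Therefore $G(0)\ge\frac{C}{1+\Lambda}(\sigma-1+e^{-\sigma})$.
If $G(0)\ge M/8$, we are done.
Otherwise $\sigma\ge M-v=(1-C)M-G(0)\ge M/8$.
The function $x-1+e^{-x}$ is increasing and is at least $x^2/3$ on $[0,1]$, which gives the claim.
\end{proof}

\subsection{Quadratic Growth of the Slack}

For the rest of this section, $Y$ is $\Lambda$-sparse.

\begin{theorem}[Quadratic growth]\label{thm:growth}
Let $W^*$ minimize $G$ over $[\Lambda^{-2},\frac12]$.
Then $|W-W^*|\lesssim\sqrt{G(W)}$ for every $W$ in this interval.
\end{theorem}

To prove Theorem~\ref{thm:growth}, we use the fact that the slack remains nonnegative when the instance is perturbed.
Our main perturbation tilts every variable toward its higher values.
Define
\[
f_i(x)=\Pr[Y_i<x]-\Pr[Y_i>x],\qquad \Phi=\sum_if_i(Y_i).
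\]
Then $|f_i|\le1$, $\E f_i(Y_i)=0$, and $\E|f_i(Y_i)|\le2\Pr[Y_i>0]$.
In particular, $\E\Phi^2\le2\Lambda$.
For $|\eta|\le1/(2\Lambda)$, let $Y^\eta$ be the instance whose $i$-th variable has density $1+\eta f_i$ with respect to the law of $Y_i$.
It is $2\Lambda$-sparse, and its total variation distance from $Y$ is at most $|\eta|\Lambda$.
Expanding the product of the densities gives
\[
\E\Big|\prod_i\big(1+\eta f_i(Y_i)\big)-1-\eta\Phi\Big|\le e^{2|\eta|\Lambda}-1-2|\eta|\Lambda\le4\eta^2\Lambda^2 .
\]

Fix $W\in[\Lambda^{-2},1]$.
For a policy $P$, let $\pi_W(P)=Y_\tau+W\tau-C(\max_iY_i+W)$.
For $|h|\le W/2$, define
\[
F_P(\eta,h)=U_{W+h}(P;Y^\eta)-C\,\big(M(Y^\eta)+W+h\big).
\]
The expansion above yields
\begin{equation}\label{eq:expand}
F_P(\eta,h)=G(W)-\Reg_W(P)+h\,(T(P)-C)+\eta\,\E[\pi_W(P)\Phi]+h\eta\,\E[\tau\Phi]+O(\eta^2\Lambda^2),
\end{equation}
where all expectations on the right are under $Y$.

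\begin{lemma}\label{lem:stationary}
For $W\in[\Lambda^{-2},1]$ and every policy $P$, both $|T(P)-C|$ and $|\E[\pi_W(P)\Phi]|$ are
$\lesssim\sqrt{G(W)+\Reg_W(P)}$.
\end{lemma}

\begin{proof}
In every state $(t,R)$, the value functions of $(Y^\eta,W+h)$ and $(Y,W)$ differ by $O(|h|+|\eta|\Lambda)$.
By Lemma~\ref{lem:dp}(c), the policy $P_W$ has regret $\lesssim h^2+\eta^2$ on $(Y^\eta,W+h)$.
Together with Proposition~\ref{prop:tail}, this gives some $K\lesssim1$ with
\begin{equation}\label{eq:sandwich}
\max\{0,\,F_P(\eta,h)\}\ \le\ G(W+h;Y^\eta)\ \le\ F_{P_W}(\eta,h)+K(h^2+\eta^2).
\end{equation}
Set one of $\eta,h$ to zero and call the other $x$.
Let $A_P$ be the coefficient of $x$ in \eqref{eq:expand}.
Then, for some $K'\lesssim1$,
\[
0\le G(W)+xA_{P_W}+K'x^2,\qquad 0\le\Reg_W(P)+x(A_{P_W}-A_P)+K'x^2 .
\]
These hold for all $|x|\le x_0$, where $x_0\gtrsim1$.
Let $\Gamma=G(W)+\Reg_W(P)=O(1)$.
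Choose $|x|=\min\{x_0,\sqrt\Gamma\}$ with the unfavorable sign, or let $x\to0$ if $\Gamma=0$.
This gives $|A_{P_W}|\lesssim\sqrt\Gamma$ and $|A_{P_W}-A_P|\lesssim\sqrt\Gamma$.
\end{proof}

The next lemma shows that the tilt has a substantial effect on the stopping time.
Let $Y^{(i)}$ be $Y$ with $Y_i$ replaced by an independent copy $Y_i'$, keeping the arrival times.
Define the \emph{influence} of $P_W$ by
\[
I(W)=\sum_i\E\,\big|\tau(Y)-\tau(Y^{(i)})\big| .
\]

\begin{lemma}\label{lem:influence}
For $W\in[\Lambda^{-2},1]$, the policy $P_W$ satisfies $\E[\tau\Phi]=-I(W)/2$.
Moreover, $G(W)+I(W)\gtrsim1$.
\end{lemma}

\begin{proof}
The stopping time of a threshold policy is nonincreasing in each value.
Hence
\[
\E[\tau f_i(Y_i)]=\E[\tau(Y)\operatorname{sgn}(Y_i-Y_i')]=-\tfrac12\,\E|\tau(Y)-\tau(Y^{(i)})|,
\]
which proves the first claim.

For the second, write $G=G(W)$ and $M=M(Y)$, and put $\mu_i=\E Y_i$ and $\mu=\max_i\mu_i$.
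Let $A_i$ be the event that $i$ is reached and exactly one of $Y_i,Y_i'$ exceeds the threshold.
Put $J=\sum_i\Pr[A_i]\le2\Lambda$.
We relate $I(W)$ to $J$, then $J$ to $M-\mu$, and finally $M-\mu$ to $G$.

On $A_i$, one run stops at $t_i$, and the other continues at least until the next positive value or until time $1$.
As in Lemma~\ref{lem:dp}(a), the conditional expectation of this wait is at least $(1-t_i)/(1+\Lambda)$.
Also $\sum_i\Pr[A_i,\ t_i>1-s]\le2\Lambda s$.
Taking $s=J/(4\Lambda)$ gives
\begin{equation}\label{eq:IJ}
I(W)\ge\frac{J^2}{8\Lambda(1+\Lambda)} .
\end{equation}

Next, stretch the values about their means: let $\tilde Y_i=Y_i+\lambda(Y_i-\mu_i)$ with $\lambda\in(0,1]$.
Some $\tilde Y_i$ may be negative.
By \eqref{eq:bellman}, replacing negative values with zero leaves the value function unchanged, so Lemma~\ref{lem:dp}(b) and Proposition~\ref{prop:tail} still apply.
A prophet who picks the index that maximizes $Y_i$ earns at least $M+\lambda(M-\mu)$ on $\tilde Y$.

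Run $P_W$ on $Y$ and collect the stretched value.
Since $\mu_i=\E Y_i'$, symmetry in $(Y_i,Y_i')$ shows that the gain from stretching is
\[
\lambda\sum_i\E\big[\one[i\text{ is accepted}]\,(Y_i-Y_i')\big]=\frac\lambda2\sum_i\E\big[\one[A_i]\,|Y_i-Y_i'|\big]\le\frac{\lambda J}2 .
\]
Stretching moves each value, and the value function, by at most $\lambda$.
So this policy errs on $\tilde Y$ only when $Y_i>0$ and $|Y_i-V_W(t_i,R_i)|\le2\lambda$, and each error costs at most $2\lambda$.
By Lemma~\ref{lem:dp}(b) for $\tilde Y$ and (c) for $Y$, its regret is at most $K\lambda^2$ with $K\lesssim1$.
Therefore
\[
C\big(M+\lambda(M-\mu)+W\big)\le V_W(\tilde Y)\le V_W(Y)+\lambda J/2+K\lambda^2 .
\]
Take $\lambda=\sqrt{G/2}$, or let $\lambda\to0$ if $G=0$. This gives
\begin{equation}\label{eq:JM}
M-\mu\lesssim J+\sqrt G .
\end{equation}

Finally, consider the policy that accepts only a fixed variable of mean $\mu$, and only if it arrives after time $1-\gamma$.
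It has $B=\gamma\mu$ and $T=1-\gamma^2/2=\gamma$.
So $V_W\ge\gamma(\mu+W)$, and
\[
(\gamma-C)\,W\le(\gamma-C)(M+W)\le G+\gamma(M-\mu).
\]
By \eqref{eq:C}, the left side is $\gtrsim1$.
Combining this with \eqref{eq:JM} and \eqref{eq:IJ} gives $1\lesssim\sqrt G+\sqrt{I(W)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Let $P=P_{W^*}$.
By \eqref{eq:sandwich} with $\eta=0$, we have $G(W^*+h)\le G(W^*)+h(T(P)-C)+Kh^2$ for small $h$.
Since $W^*$ is a minimizer, it follows that $(W-W^*)(T(P)-C)\ge0$.
Hence
\[
\Reg_W(P)=G(W)-G(W^*)-(W-W^*)(T(P)-C)\le G(W).
\]
Apply Lemma~\ref{lem:stationary} to the same policy $P$ at both weights, and subtract.
Because $\pi_W(P)-\pi_{W^*}(P)=(W-W^*)(\tau-C)$ and $\E\Phi=0$, we obtain
\[
|W-W^*|\,I(W^*)\lesssim\sqrt{G(W)} .
\]
Also $|W-W^*|\,G(W^*)\le G(W)\lesssim\sqrt{G(W)}$.
Add the two inequalities and use $G(W^*)+I(W^*)\gtrsim1$ from Lemma~\ref{lem:influence}.
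\end{proof}

\section{Sample Complexity of Prophet Secretary}

From now on, $\Lambda=2\ln k$, $w_0=\Lambda^{-2}$ and $w_1=\frac12$.

\subsection{Estimating Thresholds by Empirical Product Distributions}

\begin{definition}
Given $k$ rows drawn from $Y$, the \emph{empirical product instance} has independent coordinates, the $i$-th being uniform over the $k$ samples of $Y_i$.
Let $\hat V_W(t,R)$ be its value function, and let $\hat P_W$ be the threshold policy with $\theta=\hat V_W$.
\end{definition}

\begin{theorem}[Learning all weights at once]\label{thm:erm}
Let $Y$ be $\Lambda$-sparse.
With probability at least $1-1/k$ over the rows, every $W\in[w_0,w_1]$ satisfies
\[
\Reg_W(\hat P_W)\lesssim1/k\qquad\text{and}\qquad|\hat V_W(0,[n])-V_W(0,[n])|\lesssim1/\sqrt k,
\]
where the regret is measured on $Y$.
\end{theorem}

We use Freedman's inequality \cite{Fre75}.
For a martingale that starts at zero, with increments bounded by $b$ and total conditional variance at most $s^2$, the maximum absolute value is at least $x$ with probability at most $2\exp(-x^2/(2s^2+2bx/3))$.

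\begin{proof}
Call the vector of arrival times a \emph{path}.
Let $i_1,\dots,i_n$ be the order of arrival, and let $s_0=(0,[n])$ and $s_l=(t_{i_l},R_{i_l})$ be the successive states.
With the rows fixed, write $\E_l$ for the expectation over the path given its first $l$ arrivals.
Put $\varphi_i(u)=\E\max\{Y_i,u\}$, and let $\hat\varphi_i$ be its empirical version.
For a fixed $W$, define
\[
d_l=\hat V_W(s_l)-V_W(s_l),\qquad \xi_l=(\hat\varphi_{i_l}-\varphi_{i_l})\big(\hat V_W(s_l)\big).
\]
Each $\varphi_i$ is nondecreasing and $1$-Lipschitz, so \eqref{eq:bellman} gives $d_{l-1}\le\E_{l-1}[\xi_l+d_l^+]$.
Since $d_n=0$, backward induction gives $d_l^+\le\E_l\max_{m\ge l}\sum_{l<j\le m}\xi_j$.
The same argument applies to $-d_l$.
Thus
\[
|d_l|\le2\,\E_l\,\Xi_W,\qquad\text{where }\ \Xi_W=\max_m\Big|\sum_{j>m}\xi_j\Big| .
\]

Now fix the path and let the rows be random.
The number $\hat V_W(s_l)$ depends only on the samples of variables that arrive after $i_l$.
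Reveal the samples one at a time, taking the variables in reverse order of arrival.
The sums $\sum_{j>m}\xi_j$ are then values of a martingale.
Its increments are bounded by $1/k$ and its total conditional variance is at most $\Lambda/k$, because $0\le(Y_i-u)^+\le\one[Y_i>0]$ for $u\ge0$.
Let $\delta_0=10\Lambda/\sqrt k$.
Integrating Freedman's bound gives $\E(\Xi_W-\delta_0)^+\le k^{-10}$.

Let $\Delta$ be the maximum of $(\Xi_W-\delta_0)^+$ over a grid of at most $k$ weights that covers $[w_0,w_1]$ with mesh $1/k$.
By Markov's inequality, $\E_0\Delta\le k^{-8}$ with probability at least $1-1/k$ over the rows.
Fix such rows.
By Doob's inequality, $\max_l\E_l\Delta\le1/k$ except on a set of paths of probability $k^{-7}$.
Both value functions are $1$-Lipschitz in $W$.
So on the other paths, and always at $s_0$, we have $|d_l|\le\delta:=2\delta_0+4/k$ for all $l$ and all $W$.

It remains to apply Lemma~\ref{lem:dp}(b).
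By part (c) of that lemma, the good paths contribute at most $2\delta^2\Lambda(1+\Lambda)/w_0\lesssim1/k$.
The values are independent of the path, so the bad paths contribute at most $2\Lambda k^{-7}$.
\end{proof}

\subsection{Upper Bound of Sample Complexity}

\begin{theorem}[Upper bound]\label{thm:upper}
There is an absolute constant $c$ such that $C_k\ge C-(\log k)^c/k$ for all large $k$.
\end{theorem}

The algorithm must choose a weight without seeing the tail.
It chooses the weight at which the average stopping time on fresh rows reaches $C$.
The following lemma, a two-sided form of conformal risk control \cite{ABFLS24}, shows that this choice has almost no bias.
Let $a=\sqrt{\ln k/k}$.

\begin{lemma}\label{lem:calibrate}
Let $\tau_0,\dots,\tau_k:[w_0,w_1]\to[0,1]$ be i.i.d.\ nondecreasing, right-continuous step functions with finitely many jumps.
Suppose that each fixed point is a jump with probability zero.
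Let $\bar T(W)=\E\tau_0(W)$, and suppose $\bar T(w_1)\ge C+a$.
Let $\hat W$ be the least $W$ with $\sum_{j=1}^k\tau_j(W)\ge Ck$, or $w_1$ if there is none.
Then:
\begin{enumerate}
\item[(a)] $\E\bar T(\hat W)\ge C-2/k$.
\item[(b)] With probability at least $1-2/k^2$, we have $C-a\le\bar T(\hat W)\le\max\{C+a,\bar T(w_0)\}$.
\item[(c)] If $\bar T(w_0)\le C-a$, then $\E\bar T(\hat W)\le C+3/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\bar T$ is continuous, and almost surely no two of the $\tau_j$ share a jump.
At any fixed weight, the average of $\tau_1,\dots,\tau_k$ deviates from its mean by $a$ in a given direction with probability at most $k^{-2}$, by Hoeffding's inequality.
For (b), apply this at the least weight where $\bar T\ge C+a$.
If $\bar T(w_0)<C-a$, apply it also at a weight where $\bar T=C-a$.

Let $W(x)$ be the least $W$ with $\sum_{j=0}^k\tau_j(W)\ge x$, or $w_1$ if there is none.
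Monotonicity gives $W(Ck)\le\hat W\le W(Ck+1)$.
The weight $W(x)$ is invariant under permutations of the $k+1$ functions, so
\[
\E\,\tau_0(W(x))=\frac1{k+1}\,\E\sum_{j=0}^k\tau_j(W(x)).
\]
For $x=Ck$, the sum is at least $Ck$, except with probability $k^{-2}$.
For $x=Ck+1$, the sum is at most $Ck+2$ unless $W(x)=w_0$, because its jumps have size at most $1$.
Under the hypothesis of (c), this exception has probability at most $k^{-2}$.
Since $\E\bar T(\hat W)=\E\tau_0(\hat W)$, claims (a) and (c) follow.
\end{proof}

We now describe the algorithm.
It uses three independent blocks of $k$ rows, which affects only the constant in Theorem~\ref{thm:upper}.

\begin{enumerate}
\item \emph{Scale and cut.}
Compute the maximum of each row in the first block, breaking ties with labels.
Let the cut $z$ be the smallest of these maxima, and let $q$ be the value of the $\lceil k/50\rceil$-th largest.
If $q=0$, accept the first positive value that arrives and skip the other steps.
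Otherwise set $y=20q$, and transform all later samples and values by
\[
Y_i=\min\{X_i/y,\,1\}\cdot\one[i\text{ is active}].
\]
\item \emph{Train.} From the second block, compute the policies $\hat P_W$ for $W\in[w_0,w_1]$.
\item \emph{Calibrate.}
Give each row $j$ of the third block fresh arrival times, and let $\tau_j(W)$ be the stopping time of $\hat P_W$ on it.
Choose $\hat W$ as in Lemma~\ref{lem:calibrate}.
\item \emph{Play.} Run $\hat P_{\hat W}$ on the real values.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Rewards are nonnegative, so we may discard events of probability $O(1/k)$ over the first two blocks.

\emph{The first block.}
The probability $\beta$ that no variable is active is distributed as the minimum of $k$ uniform variables.
So we may assume $k^{-2}\le\beta\le\Lambda/k$.
By the Dvoretzky--Kiefer--Wolfowitz inequality, we may also assume
\[
\Pr[\max_iX_i>q]\le\tfrac1{25}\qquad\text{and}\qquad\Pr[\max_iX_i\ge q]\ge\tfrac1{100}.
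\]
If $q=0$, every variable is reached with probability at least $24/25$, so the reward is at least $\frac{24}{25}M(X)$.
Suppose $q>0$.
By \eqref{eq:cut}, $Y$ is $\Lambda$-sparse, and $M:=M(Y)$ lies in $[\frac1{4000},\frac1{10}]$.
Let $H=\sum_i\E(X_i/y-1)^+$ be the weight of the true tail.
Then
\begin{equation}\label{eq:opt}
M\le M(X)/y\le M+\beta+H .
\end{equation}

\emph{The second block.}
Assume the conclusion of Theorem~\ref{thm:erm}, with regret at most $\eps_1\lesssim1/k$.
Write $\bar B(W)=B(\hat P_W)$ and $\bar T(W)=T(\hat P_W)$ for the performance on $Y$.
Since $V_{w_1}\le M+w_1\le0.6$, all learned thresholds are below $1$.
A value above $y$ is active and has $Y_i=1$, so it is accepted whenever it is reached.
By Lemma~\ref{lem:reach}, the expected reward of $\hat P_W$ on $X$ is at least
\begin{equation}\label{eq:reward}
y\,\big(\bar B(W)+H\,\bar T(W)\big).
\end{equation}

We check the hypotheses of Lemma~\ref{lem:calibrate}.
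The thresholds are continuous and nondecreasing in $W$, so each $\tau_j$ is a nondecreasing, right-continuous step function.
A jump at a fixed $W$ requires $Y_i=\hat V_W(t_i,R_i)$ for some $i$.
This has probability zero, because $\hat V_W$ is strictly decreasing in time by Lemma~\ref{lem:dp}(a).
Finally, $\bar B(w_1)+w_1\bar T(w_1)\ge w_1-\eps_1$ and $\bar B\le M\le0.1$, so $\bar T(w_1)\ge0.79>C+a$.

\emph{The third block.}
Lemma~\ref{lem:calibrate}(a) gives $\E\bar T(\hat W)\ge C-2/k$.
We claim that
\begin{equation}\label{eq:body}
\E\bar B(\hat W)\ge CM-\eps_2\qquad\text{for some }\eps_2\lesssim1/k .
\end{equation}

Suppose first that $\bar T(w_0)>C-a$.
By Lemma~\ref{lem:calibrate}(b), $\bar T(\hat W)\le\bar T(w_0)+2a$ except with probability $2/k^2$.
Comparing $\hat P_{\hat W}$ with $\hat P_{w_0}$ at weight $\hat W\le\frac12$, we then have
\[
\bar B(\hat W)\ \ge\ \bar B(w_0)-a-\eps_1\ \ge\ V_0-w_0-a-2\eps_1\ =\ CM+G(0)-w_0-a-2\eps_1 .
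\]
Corollary~\ref{cor:bounded} gives $G(0)=\Omega(1/\Lambda)$, which exceeds $w_0+a+2\eps_1$ for large $k$.
This proves \eqref{eq:body} in the first case.

Suppose instead that $\bar T(w_0)\le C-a$, and put $u=\bar T(\hat W)-C$.
Lemma~\ref{lem:calibrate} gives $\E u\le3/k$ and $\E u^2\le a^2+2/k^2$.
The regret bound gives
\[
\bar B(\hat W)-CM\ \ge\ G(\hat W)-\eps_1-\hat Wu .
\]
Let $W^*$ be the minimizer in Theorem~\ref{thm:growth}; it does not depend on the third block.
For some $K\lesssim1$,
\[
\hat Wu\ \le\ W^*u+K\sqrt{G(\hat W)}\,|u|\ \le\ W^*u+G(\hat W)+K^2u^2/4 .
\]
The two slack terms cancel, and taking expectations proves \eqref{eq:body}.

By \eqref{eq:reward} and \eqref{eq:body}, the expected reward is at least $y\,[(C-2/k)(M+H)-\eps_2]$.
By \eqref{eq:opt} and $M\ge1/4000$, this is at least $(C-\eps_3)M(X)$ for some $\eps_3\lesssim1/k$.
\end{proof}

\subsection{Lower Bound of Sample Complexity}

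The rate of Theorem~\ref{thm:upper} cannot be improved by more than logarithmic factors.

\begin{theorem}[Lower bound]\label{thm:lower}
There is an absolute constant $c$ such that $C_k\le C-1/(k(\log k)^c)$ for all large $k$.
\end{theorem}

Appendix~\ref{app:lower} contains the proof.
We take a nearly worst-case instance and form two versions of it.
One is tilted upward and has a slightly heavier tail; the other is tilted downward and has a slightly lighter tail.
The tails do not appear in the samples, and the tilts are too small to be told apart reliably.
By Lemma~\ref{lem:influence}, a good policy stops earlier in exactly the version where waiting is worth more.
The resulting loss is the product of the two perturbations, each of order about $1/\sqrt k$.

\section{Discussion}

We have shown that the gambler in prophet secretary loses $\tilde\Theta(1/k)$ in competitive ratio when $k$ samples replace each distribution.
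Several questions remain.
\begin{itemize}
\item {\it Logarithmic factors.}
We did not optimize the exponent $c$, and we do not know whether $C-C_k=\Theta(1/k)$.

\item {\it Computation.}
The dynamic program has a state for every subset of variables, whereas the algorithm of \cite{CZ24} runs in polynomial time for fixed $\eps$.
Can $\tilde O(1/\eps)$ samples be combined with that running time?
Our algorithm also uses the constant $C$.
If any $C'\in[\frac12,C]$ is used in its place, the same proof guarantees $C'-\tilde O(1/k)$.

\item {\it Other arrival models.}
Our proof uses random order to summarize all hidden tails by one weight and to make the thresholds fall in time.
It does not cover the model where the gambler chooses the order, and the sample complexity of that model is not settled here.
\end{itemize}

\begin{thebibliography}{ABFLS24}
\bibitem[ABFLS24]{ABFLS24} A.~Angelopoulos, S.~Bates, A.~Fisch, L.~Lei, and T.~Schuster. Conformal risk control. In \emph{ICLR}, 2024.
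\bibitem[AKW14]{AKW14} P.~Azar, R.~Kleinberg, and S.~M. Weinberg. Prophet inequalities with limited information. In \emph{SODA}, 2014.
\bibitem[AT07]{AT07} J.-Y. Audibert and A.~Tsybakov. Fast learning rates for plug-in classifiers. \emph{Annals of Statistics}, 2007.
\bibitem[BC23]{BC23} A.~Bubna and A.~Chiplunkar. Prophet inequality: Order selection beats random order. In \emph{EC}, 2023.
\bibitem[CCES24]{CCES24} J.~Correa, A.~Cristi, B.~Epstein, and J.~Soto. Sample-driven optimal stopping: From the secretary problem to the i.i.d.\ prophet inequality. \emph{Mathematics of Operations Research}, 2024.
\bibitem[CDFS19]{CDFS19} J.~Correa, P.~D\"utting, F.~Fischer, and K.~Schewior. Prophet inequalities for i.i.d.\ random variables from an unknown distribution. In \emph{EC}, 2019.
\bibitem[CHLT25]{CHLT25} Z.~Chen, Z.~Huang, D.~Li, and Z.~G. Tang. Prophet secretary and matching: The significance of the largest item. In \emph{SODA}, 2025.
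\bibitem[CSZ21]{CSZ21} J.~Correa, R.~Saona, and B.~Ziliotto. Prophet secretary through blind strategies. \emph{Mathematical Programming}, 2021.
\bibitem[CZ24]{CZ24} A.~Cristi and B.~Ziliotto. Prophet inequalities require only a constant number of samples. In \emph{STOC}, 2024.
\bibitem[DHP16]{DHP16} N.~Devanur, Z.~Huang, and C.-A. Psomas. The sample complexity of auctions with side information. In \emph{STOC}, 2016.
\bibitem[EHLM17]{EHLM17} H.~Esfandiari, M.~Hajiaghayi, V.~Liaghat, and M.~Monemizadeh. Prophet secretary. \emph{SIAM Journal on Discrete Mathematics}, 2017.
\bibitem[FL25]{FL25} H.~Fu and T.~Lin. Learning to coordinate bidders in non-truthful auctions. arXiv preprint, 2025.
\bibitem[Fre75]{Fre75} D.~Freedman. On tail probabilities for martingales. \emph{Annals of Probability}, 1975.
\bibitem[GHTZ21]{GHTZ21} C.~Guo, Z.~Huang, Z.~G. Tang, and X.~Zhang. Generalizing complex hypotheses on product distributions: Auctions, prophet inequalities, and Pandora's problem. In \emph{COLT}, 2021.
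\bibitem[GMS23]{GMS23} G.~Giambartolomei, F.~Mallmann-Trenn, and R.~Saona. Prophet inequalities: Separating random order from order selection. arXiv preprint, 2023.
\bibitem[HK81]{HK81} T.~Hill and R.~Kertz. Ratio comparisons of supremum and stop rule expectations. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete}, 1981.
\bibitem[JKMS24]{JKMS24} B.~Jin, T.~Kesselheim, W.~Ma, and S.~Singla. Sample complexity of posted pricing for a single item. In \emph{NeurIPS}, 2024.
\bibitem[KS78]{KS78} U.~Krengel and L.~Sucheston. On semiamarts, amarts, and processes with finite value. In \emph{Probability on Banach Spaces}, 1978.
\bibitem[RWW20]{RWW20} A.~Rubinstein, J.~Wang, and S.~M. Weinberg. Optimal single-choice prophet inequalities from samples. In \emph{ITCS}, 2020.
\end{thebibliography}

\appendix

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

We first put a nearly worst-case instance into sparse form.

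\begin{lemma}\label{lem:hard}
There are a $\Lambda$-sparse instance $Y$ and a weight $W\in[\frac13,1]$ with $G(W)\le3/k^2$ and $I(W)\gtrsim1$.
\end{lemma}

\begin{proof}
Choose $X$ with $v(X)=1$ and $M(X)\ge1/(C+k^{-2})$.
Lemma~\ref{lem:cap}, with $n$ as the bound on the expected number of positive values, gives $Z=\min\{X,1\}$ and $W\le1$.
They satisfy $V_W(Z)=1$ and $M(Z)+W\ge M(X)$.
By \eqref{eq:C}, we have $W\ge M(X)-1\ge1/3$ and $G(W;Z)\le1-C\,M(X)\le2/k^2$.

Choose a cut with $\beta=k^{-2}$, and obtain $Y$ from $Z$ by replacing inactive values with zero.
By \eqref{eq:cut}, $Y$ is $\Lambda$-sparse.
This operation does not increase $V_W$, and it lowers $M$ by at most $k^{-2}$.
So $G(W;Y)\le3/k^2$.Lemma~\ref{lem:influence} then gives $I(W)\gtrsim1$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $Y$ and $W$ from Lemma~\ref{lem:hard}, and write $G=G(W)$ and $I=I(W)$.
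Let $s=1/\sqrt k$, and let $\eta\in(0,s]$ be chosen below.
Consider the two pairs $(Y^{\eta},W+s)$ and $(Y^{-\eta},W-s)$, and realize each tail by $N$ extra variables as in Proposition~\ref{prop:tail}.

Suppose a $k$-sample algorithm has ratio at least $C-\eps$ on every instance.
The policy $P_S$ that it induces depends on $N$ and on the samples $S$.
It does not depend on $\rho$ or on which pair is the true one, and it never accepts a zero.
Letting $\rho\to0$, we get, for both signs,
\begin{equation}\label{eq:alg}
\E_{S\sim(Y^{\pm\eta})^k}\,F_{P_S}(\pm\eta,\pm s)\ \ge\ -3\eps-O(1/\sqrt N).
\end{equation}
We bound the average of the two left sides from above, for every family $(P_S)$ of such policies.

Choose the sign uniformly at random, and let $(1\pm p)/2$ be its posterior probabilities given $S$.
Let $\ell_\pm$ be the two densities of $S$ with respect to the law of $k$ rows of $Y$.
The squared Hellinger distance is subadditive over independent coordinates, and $(\sqrt{1+x}-\sqrt{1-x})^2\le2x^2$.
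Hence
\begin{equation}\label{eq:posterior}
\E p^2=\int\frac{(\ell_+-\ell_-)^2}{2(\ell_++\ell_-)}\ \le\ \int\big(\sqrt{\ell_+}-\sqrt{\ell_-}\big)^2\ \le\ 2k\eta^2\sum_i\E f_i(Y_i)^2\ \le\ 4\Lambda k\eta^2 .
\end{equation}

Fix $S$, and write $P=P_S$ and $r=\Reg_W(P)$ for its regret on $Y$.
By \eqref{eq:expand}, the posterior average of $F_P(\pm\eta,\pm s)$ equals
\begin{equation}\label{eq:average}
G-r+p\,\Big(s\,(T(P)-C)+\eta\,\E[\pi_W(P)\Phi]\Big)+s\eta\,\E[\tau\Phi]+O(\eta^2\Lambda^2).
\end{equation}
By Lemma~\ref{lem:stationary}, the factor multiplying $p$ has absolute value $\lesssim s\sqrt{G+r}$.

To bound $\E[\tau\Phi]$, run $P$ and $P_W$ on the same values and times.
If their stopping times differ, then they decide differently on a positive value that both reach.
By Lemma~\ref{lem:dp}(b) and (c), for every $\delta>0$ this has probability at most $r/\delta+2\delta\Lambda(1+\Lambda)/W$.
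Optimizing $\delta$ shows that the probability is $\lesssim\sqrt r$.
Since $\E\Phi^2\le2\Lambda$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:influence} give
\[
\big|\E[\tau\Phi]+I/2\big|\lesssim r^{1/4}.
\]

So, for some $K\lesssim1$, the quantity \eqref{eq:average} is at most
\[
G-r+K|p|\,s\sqrt{G+r}+Ks\eta\,r^{1/4}+K\eta^2-s\eta I/2 .
\]
Young's inequality gives
\[
K|p|s\sqrt{G+r}\le\tfrac12(G+r)+K^2p^2s^2,\qquad Ks\eta\,r^{1/4}\le\tfrac12r+(Ks\eta)^{4/3}.
\]
The terms in $r$ cancel.
Take the expectation over $S$, and use \eqref{eq:posterior}, $ks^2=1$ and $I\gtrsim1$.
For some $A$ with $1\le A\lesssim1$, not depending on $\eta$ or $N$, the average of the left sides of \eqref{eq:alg} is at most
\[
6k^{-2}+A\,(s\eta)^{4/3}+2A\eta^2-s\eta/A .
\]

Set $\eta=s/(4A^2)$, so that $s\eta=1/(4A^2k)$ and $2A\eta^2=s\eta/(2A)$.
For large $k$, the first two terms sum to at most $s\eta/(4A)$.
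The average is therefore at most $-s\eta/(4A)=-1/(16A^3k)$.
Comparing with \eqref{eq:alg} and letting $N\to\infty$ gives $\eps\ge1/(48A^3k)$.
Since $A\le(2\ln k)^{O(1)}$, the theorem follows.
\end{proof}

\end{document}
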